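\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\Pol}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Products of zeros of optimal approximants]{Gram determinants, Hardy spaces, and products of zeros of optimal approximants}
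\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound from below the product of any $k$ zeros of a polynomial $q$ that
minimizes $\|1-qf\|$ in a Dirichlet-type, Hardy, or Bergman space. The bound
depends neither on $f$ nor on the degree of $q$, and it contains the zero-free
disks of B\'en\'eteau, Khavinson, Liaw, Seco, and Sola as a special case. We
also settle the question of whether such polynomials can vanish in the unit disk
in the Hardy space $H^p$: they can, for every $p\in(1,\infty)$ other than $2$.
The largest zero-free disk in $H^p$ has radius comparable to
$\sqrt{\log(2p)/p}$. In $H^4$, finitely many points of the unit disk are zeros
of one such polynomial if and only if their product has modulus greater than
$\sqrt{7/8}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the zeros of polynomials that best approximate the
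reciprocal of an analytic function on the unit disk $\DD$. For $\alpha\in\RR$,
the \emph{Dirichlet-type space} $D_\alpha$ is the Hilbert space of functions
$f=\sum_{j\ge0}a_jz^j$ with
\[
\|f\|_\alpha^2=\sum_{j\ge0}(j+1)^\alpha|a_j|^2<\infty .
\]
When $\alpha\le0$ this is an $L^2$ norm. Indeed, let $\mu_0=m$ be normalized arc
length on the unit circle $\TT$, and for $\alpha<0$ put
\[
d\mu_\alpha=\frac1{\Gamma(-\alpha)}\Big(\log\frac1{|z|^2}\Big)^{-\alpha-1}dA,
\]
where $dA$ is normalized area measure on $\DD$. Then
$\int|z|^{2j}d\mu_\alpha=(j+1)^\alpha$. For $1<p<\infty$ we let $D_0^p$ be the
Hardy space $H^p$, and for $\alpha<0$ we let $D^p_\alpha$ be the space of
analytic functions in $L^p(\mu_\alpha)$. Thus $D^p_{-1}$ is the Bergman space
$A^p$. We write $D^2_\alpha=D_\alpha$ for every real $\alpha$, and $\Pol_n$ for
the polynomials of degree at most $n$.

\begin{definition}
Let $f\in D^p_\alpha$ with $f(0)\neq0$. The \emph{optimal approximant} of order
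$n$ to $1/f$ is the unique $q\in\Pol_n$ for which $1-qf$ has the least norm in
$D^p_\alpha$.
\end{definition}

B\'en\'eteau, Khavinson, Liaw, Seco, and Sola \cite[Theorem 4.2]{BKLSS16} proved
that each zero of an optimal approximant in $D_\alpha$ has modulus greater than
$1$ if $\alpha\ge0$, and greater than $2^{\alpha/2}$ if $\alpha<0$. The case of
$H^2$ is older; see \cite{Chui}. For $\alpha<0$, the smallest possible modulus
of a zero was later identified in \cite{BKLSS19} as $2/\|\mathcal J\|$, for an
explicit Jacobi matrix $\mathcal J$. The corresponding problem in $\ell^p_A$ was
solved by Cheng, Ross, and Seco \cite{CRS}. These results deal with one zero at
a time, and they do not limit the number of zeros that a smaller disk may
contain.

Much less has been known in $H^p$ for $p\ne2$. Centner, Cheng, and Felder
\cite{CCF} obtained a zero-free disk, of unspecified radius depending only on
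$p$, when $p$ is an even integer, and also for linear approximants when $f$ is
inner. They suspected that such a disk exists in general. The set of possible
zeros was studied further in \cite{CF}. B\'en\'eteau, Cheng, Felder, Khavinson,
Manolaki, and Maronikolakis \cite{BCFKMM} found zero-free disks depending on $p$
and $f$. They record as an open problem whether optimal approximants in $H^p$
can vanish in $\overline\DD$, and they outline a possible route to showing that
there are no zeros in $\DD$.

Our first result controls any number of zeros at once. Here and below, a list
of zeros may repeat a point up to its multiplicity, and
\[
\kappa_p=\frac{2\sqrt{p-1}}p .
\]

\begin{thmA}
Suppose that $p=2$ and $\alpha\in\RR$, or that $2<p<\infty$ and $\alpha\le0$, or
that $1<p<2$ and $\alpha=0$. If $z_1,\dots,z_k$, $k\ge1$, are zeros of an
optimal approximant in $D^p_\alpha$, then
\[
|z_1z_2\cdots z_k|>\kappa_p\,(k+1)^{\min(\alpha,0)/2}.
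\]
\end{thmA}

The case $p=2$, $k=1$ is the theorem of \cite{BKLSS16}. In that case the sharp
radius of \cite{BKLSS19} cannot be improved, but for $\alpha<0$ it yields only
the exponentially small bound $(2/\|\mathcal J\|)^k$ for a product of $k$ zeros.
The polynomial bound in Theorem A shows that the number of zeros in
$\{|z|\le r\}$, $r<1$, is bounded independently of $f$ and $n$. For $\alpha=0$,
Theorem A gives the zero-free disk sought in \cite{CCF}, with an explicit radius
and for every $p$.

The factor $\kappa_p$ cannot be removed. The open problem in \cite{BCFKMM} has
the following answer.

\begin{thmB}
Let $1<p<\infty$, $p\neq2$. There is a number $s_p<1$ such that, whenever
$z_1,\dots,z_k\in\DD$ and $|z_1\cdots z_k|>s_p$, the polynomial
$\prod_j(z-z_j)$ is the optimal approximant of order $k$ to $1/f$ in $H^p$ for
some rational function $f$ with no zeros or poles in $\overline\DD$. When $k=1$,
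$f$ can be taken to be a polynomial.
\end{thmB}

In $H^4$ we determine exactly which configurations occur.

\begin{thmC}
Points $z_1,\dots,z_k\in\DD$ are zeros of a single optimal approximant in $H^4$
if and only if $|z_1\cdots z_k|>\sqrt{7/8}$.
\end{thmC}

Let $r_p$ be the infimum of the moduli of all zeros of all optimal approximants
in $H^p$, so that $r_2=1$ and $r_4=\sqrt{7/8}$. For the remaining exponents we
find the size of both $r_p$ and $1-r_p$.

\begin{thmD}
There are absolute constants $c_0,C_0>0$ such that, for all $1<p<\infty$,
\[
c_0\sqrt{\frac{\log 2p}p}\le r_p\le C_0\sqrt{\frac{\log2p}p},
\qquad
c_0\Big(1-\frac2p\Big)^2\le1-r_p\le\Big(1-\frac2p\Big)^2 .
\]
\end{thmD}

Section \ref{s-ex} sets up the orthogonality relations and evaluates the
integrals on which our examples rest. In Section \ref{s-gram} we prove Theorem A
by combining a sector inequality of Liskevich and Perelmuter \cite{LP} with an
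estimate for Gram determinants. Section \ref{s-extra} contains the construction
for Theorem B. Theorems C and D are proved in Sections \ref{s-four} and
\ref{s-size}. For standard facts about Hardy spaces we refer to \cite{Duren}.

\section{Orthogonality relations and motivating examples}\label{s-ex}

Let $\alpha\le0$ and write $\psi(h)=|h|^{p-2}h$, with $\psi(0)=0$. The function
$q\mapsto\int|1-qf|^pd\mu_\alpha$ is convex and differentiable. Hence
$q\in\Pol_n$ is optimal if and only if
\begin{equation}\label{james}
\int\overline{\psi(1-qf)}\,Rf\,d\mu_\alpha=0,\qquad R\in\Pol_n ;
\end{equation}
this is James's criterion \cite{James}. Since $f(0)\ne0$, the zero polynomial is
not optimal. So $1-qf$ has norm less than $1$, and $|1-q(0)f(0)|<1$. In
particular $q(0)\ne0$. The last two sentences apply to $p=2$, $\alpha>0$ as
well.

Let $z_1,\dots,z_k$ be zeros of the optimal approximant $q$. As in
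\cite{BKLSS16}, we absorb the other factors of $q$ into $f$, and set
\begin{equation}\label{notation}
Q=\prod_{j=1}^k(z-z_j),\qquad g=-\frac qQf,\qquad u=Qg=-qf .
\end{equation}
Since $g\Pol_k\subset f\Pol_n$, the mean value property and \eqref{james} give
\begin{equation}\label{orth}
\int\overline{(\psi(1+u)-1)}\,Rg\,d\mu_\alpha=-R(0)g(0),\qquad R\in\Pol_k .
\end{equation}

For $v\in\CC$ define
\[
\Phi(v)=v\,\overline{(\psi(1+v)-1)} .
\]
This function is continuous, it is $O(|v|^2)$ near $0$, and
$\Phi(\bar v)=\overline{\Phi(v)}$. If $1+v=re^{it}$, then
\begin{equation}\label{polar}
\begin{aligned}
\re\Phi(v)&=(r^{p-1}-1)(r-1)+(r^{p-1}+r)(1-\cos t),\\
\im\Phi(v)&=(r^{p-1}-r)\sin t .
\end{aligned}
\end{equation}
Thus $\re\Phi(v)>0$ for $v\ne0$, and $\Phi$ is real-valued only when $p=2$.

Now let $\alpha=0$ and $z_1,\dots,z_k\in\DD$. Put $a=|z_1\cdots z_k|$, and let
$B$ be the Blaschke product with these zeros and $B(0)=a$. Then $Q(1-a/B)$
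belongs to $\Pol_k$ and vanishes at $0$. Using this polynomial and $Q$ in
\eqref{orth}, we obtain
\begin{equation}\label{two}
\int\Phi(u)(1-a\overline B)\,dm=0,\qquad\int\Phi(u)\,dm=-u(0).
\end{equation}
(The function $1-aB$ also plays a central role in \cite{BCFKMM}.) For one zero
these relations are sufficient too. Namely, let $0<a<1$, $g\in H^p$, $g(0)\ne0$,
and $u=(z-a)g$. If
\begin{equation}\label{one}
\int\frac{\Phi(u)}{1-a\bar z}\,dm=0,\qquad\int\Phi(u)\,dm=-u(0),
\end{equation}
then \eqref{orth} holds for $R=z$ and $R=z-a$. Hence $z-a$ is the optimal
approximant of order $1$ to $1/f$ for $f=-g$.

The first equation in \eqref{one} can hold only if the argument of $\Phi(u)$ is
somewhere large enough. We shall achieve this with functions that are
concentrated near points of $\TT$ and that look like $c/(1-ix)$ after rescaling.
Accordingly, we define
\[
J_p(c)=\int_\RR\Phi\Big(\frac c{1-ix}\Big)dx,\qquad
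s_p=\inf_{c\in\CC\setminus\{0\}}\cos\big(\arg J_p(c)\big).
\]
Note that $\re J_p(c)>0$ for $c\neq0$, and that
$J_p(\bar c)=\overline{J_p(c)}$.

\begin{example}\label{ex4}
For $p=4$ we have
\begin{equation}\label{phi4}
\Phi(v)=v^2+|v|^2(2+2v+\bar v+|v|^2).
\end{equation}
If $v=c/(1-ix)$, the integrals over $\RR$ of $v^2$, $|v|^2$, $|v|^2v$, and
$|v|^4$ are $0$, $\pi|c|^2$, $\frac\pi2|c|^2c$, and $\frac\pi2|c|^4$. Therefore
\[
J_4(c)=\tfrac\pi2|c|^2\big(4+2c+\bar c+|c|^2\big).
\]
The choice $c=(-3+i\sqrt7)/2$ gives $J_4(c)=\pi(7+i\sqrt7)$, so
$s_4\le\sqrt{7/8}$.
\end{example}

\begin{example}\label{exp}
For any $p$, the integral has a closed form on the line $\re c=-1$. For
$0<\phi<\pi/2$ put
\[
L_p(\phi)=\frac{2\,\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac p2)}
\int_0^\phi\sec^p\theta\,d\theta,\qquad
\gamma_p(\phi)=\arctan L_p(\phi)-\phi .
\]

\begin{proposition}\label{closed}
We have $J_p(-1+i\tan\phi)=\pi(1-i\tan\phi)(1+iL_p(\phi))$. Consequently
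$s_p\le\cos\gamma_p(\phi)$, and $s_p<1$ for $p\ne2$.
\end{proposition}

\begin{proof}
Let $t=\tan\phi$, $c=-1+it$, $v=c/(1-ix)$, and $h=1+v=i(t-x)/(1-ix)$. Then
\[
\Phi(v)=|h|^p\frac vh-v=-c\Big(\frac{i|h|^p}{t-x}+\frac1{1-ix}\Big).
\]
Integrating over $|x-t|<X$ and letting $X\to\infty$, we get
$J_p(c)=-c(\pi+iI)$, where $I$ is the symmetric limit of
$\int|h|^p(t-x)^{-1}dx$. With $S=\sin\phi$, the substitution
$t-x=\pm(\sec\phi)/y$, $y>0$, gives $|h|^2=(1\mp2Sy+y^2)^{-1}$. Hence
\[
I=\int_0^\infty\Big[(1-2Sy+y^2)^{-p/2}-(1+2Sy+y^2)^{-p/2}\Big]\frac{dy}y .
\]
This vanishes at $S=0$, and
\[
\frac{dI}{dS}=p\int_\RR\big((y-S)^2+\cos^2\phi\big)^{-p/2-1}dy
=\frac{2\sqrt\pi\,\Gamma(\frac{p+1}2)}{\Gamma(\frac p2)}\sec^{p+1}\phi .
\]
Thus $I=\pi L_p(\phi)$, and $\arg J_p(c)=\gamma_p(\phi)$. Finally,
$L_2(\phi)=\tan\phi$, and $\partial_pL_p(\phi)>0$ because $\Gamma'/\Gamma$ is
increasing and $\sec\theta\ge1$. So $\gamma_p(\phi)\ne0$ when $p\ne2$.
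\end{proof}
\end{example}

\section{Gram determinants and zeros of optimal approximants}\label{s-gram}

We first show that \eqref{orth} is an approximate orthogonality relation in a
weighted Hilbert space. The next lemma is a form of the sector inequality of
Liskevich and Perelmuter \cite{LP}, see also \cite{HKV}; we include the short
proof. Put
\[
\sigma=\Big|1-\frac2p\Big|,\qquad\lambda(v)=\int_0^1|1+tv|^{p-2}dt .
\]
Then $\kappa_p^2=1-\sigma^2$, and $0<\lambda(v)<\infty$ because $p>1$.

\begin{lemma}\label{sector}
For $v\in\CC$ we have $\psi(1+v)-1=\frac p2\lambda(v)\,v\,(1+E(v))$ with
$|E(v)|\le\sigma$. The inequality is strict if $p\ne2$ and $v\notin\RR$.
\end{lemma}

\begin{proof}
Assume $v\ne0$ and let $h_t=1+tv$. The function $t\mapsto\psi(h_t)$ is
absolutely continuous, with derivative
$|h_t|^{p-2}\big(\frac p2v+(\frac p2-1)\bar v\,h_t/\bar h_t\big)$. So the
formula holds with
\[
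E(v)=\Big(1-\frac2p\Big)\frac{\bar v}{v\,\lambda(v)}
\int_0^1|h_t|^{p-2}\frac{h_t}{\bar h_t}\,dt .
\]
The function $h_t/\bar h_t$ is unimodular, and it is nonconstant if
$v\notin\RR$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We use the notation \eqref{notation}. If $p\ne2$, the asserted bound is less
than $1$ and nonincreasing in $k$. In that case we may therefore discard the
zeros outside $\DD$ and assume that all $z_j$ lie in $\DD$. Then $u$ is
nonconstant, since $u(z_1)=0\neq u(0)$.

\emph{Step 1: an angle estimate.} Define an inner product on $\Pol_k$, with norm
$\|\cdot\|_*$, by
\[
(P,R)=\int P\overline R\,d\nu,\qquad d\nu=\lambda(u)|g|^2d\mu_\alpha,
\]
if $\alpha\le0$, and by $(P,R)=\langle Pg,Rg\rangle_\alpha$ if $\alpha>0$. The
measure $\nu$ is finite. For $p\ge2$ this follows from H\"older's inequality.
For $p<2$ we have $\alpha=0$, $|Q|$ is bounded below on $\TT$, and
$\lambda(u)|u|^2$ is at most a constant times $|\Phi(u)|\in L^1(m)$ by Lemma
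\ref{sector}.

Let $R\in z\Pol_{k-1}$. If $p=2$, then $Rg$ is orthogonal to both $1+Qg$ and
$1$, so $(R,Q)=0$. If $p\ne2$, then \eqref{orth} and Lemma \ref{sector} give
\[
(R,Q)=-\int R\,\overline Q\,\overline{E(u)}\,d\nu .
\]
Being nonconstant, $u$ takes nonreal values on a set of positive $\nu$-measure.
Hence $|(R,Q)|<\sigma\|R\|_*\|Q\|_*$ for $R\ne0$. In both cases, with distances
measured in $\|\cdot\|_*$,
\begin{equation}\label{angle}
\dist(Q,z\Pol_{k-1})\ge\kappa_p\|Q\|_*\ge\kappa_p\dist(z^k,\Pol_{k-1}).
\end{equation}
The first inequality is strict if $p\ne2$. The second is strict if $p=2$, since
otherwise $Q$ would be orthogonal to $\Pol_{k-1}+z\Pol_{k-1}=\Pol_k$.

\emph{Step 2: Gram determinants.} Let $G_{i,j}$ be the Gram determinant of
$z^i,\dots,z^j$. Gram's formula for distances gives
\[
\dist^2(Q,z\Pol_{k-1})=|Q(0)|^2\frac{G_{0,k}}{G_{1,k}},\qquad
\dist^2(z^k,\Pol_{k-1})=\frac{G_{0,k}}{G_{0,k-1}} .
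\]
So \eqref{angle} implies
\begin{equation}\label{det}
|z_1\cdots z_k|^2>\kappa_p^2\,\frac{G_{1,k}}{G_{0,k-1}}=\kappa_p^2\det T,
\end{equation}
where $T$ is the positive operator on $\Pol_{k-1}$ defined by $(TP,R)=(zP,zR)$.
(This step is in the spirit of Weyl's inequality between products of eigenvalues
and of singular values \cite{Weyl}.) If $\alpha\ge0$, then
$\|zP\|_*\ge\|P\|_*$, so $\det T\ge1$ and we are done.

\emph{Step 3: the eigenvalues of $T$.} Suppose $\alpha<0$ and $p\ge2$. Let
$0\le j\le k-1$ and $P=z^jP_1$ with $P_1\in\Pol_{k-1-j}$. The function
\[
|P_1g|^2\lambda(u)=\int_0^1|P_1g|^2|1+tu|^{p-2}dt
\]
is an average of subharmonic functions, so its mean $M(r)$ over the circle
$|z|=r$ is nondecreasing in $r$. Chebyshev's integral inequality for the
nondecreasing functions $r^2$ and $M(r)$, with respect to the measure
$|z|^{2j}d\mu_\alpha$, yields
\[
\|zP\|_*^2=\int|z|^{2j+2}M(|z|)\,d\mu_\alpha
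\ge\frac{\int|z|^{2j+2}d\mu_\alpha}{\int|z|^{2j}d\mu_\alpha}\,\|P\|_*^2
=\Big(\frac{j+2}{j+1}\Big)^\alpha\|P\|_*^2 .
\]
These polynomials $P$ form a subspace of codimension $j$ in $\Pol_{k-1}$. By the
min-max principle, the $(j+1)$st smallest eigenvalue of $T$ is at least
$((j+2)/(j+1))^\alpha$. Multiplying over $j$ gives $\det T\ge(k+1)^\alpha$, and
\eqref{det} completes the proof.
\end{proof}

\begin{corollary}
Let $p$ and $\alpha\le0$ be as in Theorem A, and let $0<r<1$. The number $N$ of
zeros of an optimal approximant in $\{|z|\le r\}$ satisfies
\[
N\log\frac1r\le\log\frac1{\kappa_p}+\frac{|\alpha|}2\log(N+1).
\]
In particular, $N$ is bounded in terms of $p$, $\alpha$, and $r$ alone.
\end{corollary}

\begin{proof}
If $N\ge1$, apply Theorem A to these $N$ zeros.
\end{proof}

\section{Extraneous zeros in Hardy spaces}\label{s-extra}

We first produce one zero in $\DD$. We use the Poincar\'e--Miranda theorem
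\cite{Kulpa} in the following form. Let $F_1,F_2$ be continuous real functions
on a closed rectangle. Suppose $F_1$ is negative on one vertical side and
positive on the other, and that the same holds for $F_2$ on the horizontal
sides. Then $F_1$ and $F_2$ have a common zero.

\begin{proposition}\label{single}
Let $p\ne2$ and $s_p<a<1$. There is a polynomial $g$ with no zeros in
$\overline\DD$ such that $u=(z-a)g$ satisfies \eqref{one}.
\end{proposition}

\begin{proof}
Choose $c$ with $\cos(\arg J_p(c))<a$. Replacing $c$ by $\bar c$ if necessary,
we may write
\[
J:=J_p(c)=|J|e^{-i\gamma},\qquad0<\gamma<\pi/2,\qquad\cos\gamma<a .
\]
Let $\tau_0=\re J/(\pi a)$, and let $(\theta,\tau)$ range over the rectangle
\[
K=[\gamma,\gamma+\pi/2]\times[\tau_0/2,2\tau_0].
\]
Put $\zeta=e^{i\theta}$. Since $0<\theta<\pi$, the numbers $\zeta$ and $\zeta^2$
are linearly independent over $\RR$. Choosing a logarithm of
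$c(1-\zeta^2)/(\zeta-a)$ that is continuous in $\theta$, we can therefore find
real continuous functions $A_1,A_2$ on $K$ such that
\[
H(z)=\tau\exp(A_1z+A_2z^2)\quad\text{satisfies}\quad
H(\zeta)=\frac{c(1-\zeta^2)}{\zeta-a}.
\]
For $0<\eps<1$ define
\[
g_\eps(z)=\frac{\eps H(z)}{(1+\eps-\bar\zeta z)(1+\eps-\zeta z)},\qquad
u_\eps=(z-a)g_\eps .
\]
The function $g_\eps$ has real Taylor coefficients, and it is analytic and
zero-free for $|z|<1+\eps$. Hence the quantities
\[
F_1=\frac1\eps\int\frac{\Phi(u_\eps)}{1-a\bar z}\,dm,\qquad
F_2=\frac1\eps\Big(\int\Phi(u_\eps)\,dm+u_\eps(0)\Big)
\]
are real and continuous on $K$. We compute their limits as $\eps\to0$.

Parametrize the upper half of $\TT$ by $z=\zeta e^{i\eps x}$, with
$-\theta\le\eps x\le\pi-\theta$. There $|1+\eps-\zeta z|$ is bounded below, and
$|1+\eps-\bar\zeta z|$ is at least a constant times $\eps(1+|x|)$. Both bounds
are uniform on $K$ and in $\eps$. Thus
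\[
|u_\eps(\zeta e^{i\eps x})|\le\frac C{1+|x|},\qquad
|\Phi(u_\eps(\zeta e^{i\eps x}))|\le\frac{C'}{1+x^2}.
\]
By the choice of $H(\zeta)$, we also have
$u_\eps(\zeta e^{i\eps x})\to c/(1-ix)$, uniformly for bounded $x$ and
$(\theta,\tau)\in K$. Let $w$ be continuous on $\TT$ with
$w(\bar z)=\overline{w(z)}$. The two halves of $\TT$ contribute conjugate
amounts to the next integral, so
\[
\frac1\eps\int\Phi(u_\eps)w\,dm
=\frac1\pi\re\int_{-\theta/\eps}^{(\pi-\theta)/\eps}
\big(\Phi(u_\eps)w\big)(\zeta e^{i\eps x})\,dx
\longrightarrow\frac1\pi\re\big(Jw(\zeta)\big)
\]
uniformly on $K$. Since $u_\eps(0)/\eps\to-a\tau$, we conclude that
\[
F_1\to\frac{|J|}\pi\cdot\frac{\cos\gamma-a\cos(\theta-\gamma)}{|1-a\zeta|^2},
\qquad F_2\to a(\tau_0-\tau)
\]
uniformly on $K$. The first limit is negative for $\theta=\gamma$ and positive
for $\theta=\gamma+\pi/2$. The second is positive for $\tau=\tau_0/2$ and
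negative for $\tau=2\tau_0$.

Fix $\eps$ so small that $F_1$ and $F_2$ have these signs on the sides of $K$.
The Taylor polynomials of $g_\eps$ have real coefficients that are continuous on
$K$, and they converge to $g_\eps$ uniformly on $\overline\DD\times K$. Replace
$g_\eps$ by a Taylor polynomial of degree so large that the signs persist and
there are no zeros in $\overline\DD$ for any $(\theta,\tau)\in K$. The
Poincar\'e--Miranda theorem gives a point of $K$ at which $F_1=F_2=0$, and this
is \eqref{one}.
\end{proof}

To prescribe several zeros, we compose with a Blaschke product.

\begin{proof}[Proof of Theorem B]
By Proposition \ref{closed}, $s_p<1$. Let $a=|z_1\cdots z_k|\in(s_p,1)$, and let
$u_0=(z-a)g_0$ be given by Proposition \ref{single}. Put $Q=\prod_j(z-z_j)$, let
$B$ be the Blaschke product with zeros $z_j$ and $B(0)=a$, and set
\[
b(z)=\frac{a-z}{1-az},\qquad\omega=b\circ B .
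\]
Then $\omega$ is a finite Blaschke product, $\omega(0)=0$, and
$B=b\circ\omega$. Define $u=u_0\circ\omega$ and
\[
f=-\frac uQ=(g_0\circ\omega)\,(1-a\omega)\,\frac BQ .
\]
This is a rational function with no zeros or poles in $\overline\DD$. If $k=1$,
then $\omega$ is a rotation and $f$ is a polynomial.

It remains to verify \eqref{james} for $q=Q$ and $n=k$. On $\TT$ let
$W=\overline{\psi(1+u_0)}\,u_0=\Phi(u_0)+u_0$. By \eqref{one} and Cauchy's
formula,
\[
\int W\,dm=0,\qquad\int\frac W{1-a\bar z}\,dm=0 .
\]
So the Riesz projection of $W$ vanishes at $0$ and at $a$, and we can write
$W=zb\,G_1+\overline{zG_2}$ with $G_1,G_2\in H^2$. Composition with $\omega$
preserves both $m$ and $H^2$. Hence
\[
\overline{\psi(1+u)}\,u=\omega B\,(G_1\circ\omega)
+\overline{\omega\,(G_2\circ\omega)}\quad\text{a.e. on }\TT .
\]
For $R\in\Pol_k$, both $BR/Q$ and $\overline{R/Q}$ are boundary values of
$H^\infty$ functions. Since $\omega(0)=0$, it follows that
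\[
\int\overline{\psi(1-Qf)}\,Rf\,dm
=-\int\overline{\psi(1+u)}\,u\,\frac RQ\,dm=0 .\qedhere
\]
\end{proof}

\begin{remark}
It is shown in \cite[Section 4]{BCFKMM} that optimal approximants would be
zero-free in $\DD$ if, for each $F\in H^p$ with $F(0)\ne0$ and each nonconstant
inner function $I$ with $I(0)\ne0$, there were a constant $c\neq0$ with
$\|1-cF\|_p\le\|1-IF\|_p$. This fails for every $p\ne2$. Indeed, if $z-a$ is
optimal for $f$ and $0<a<1$, take $I=(z-a)/(1-az)$ and $F=(1-az)f$, and use the
uniqueness of the optimal approximant.
\end{remark}

\section{The space $H^4$}\label{s-four}

Theorem A gives $r_4\ge\sqrt3/2$. To reach the sharp constant, we bound $\Phi$
from below by a harmonic function, as in the method of subharmonic minorants
going back to Pichorides \cite{Pich}.

\begin{lemma}\label{square}
Let $p=4$. If $v,w\in\CC$ and $|\im w|\le\sqrt7\,\re w$, then
\[
\re\big(w\,\Phi(v)\big)\ge\tfrac14\re\big((2w+\bar w)v^2\big).
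\]
\end{lemma}

\begin{proof}
Both sides are real-linear in $w$, so it is enough to take $w=1+it$ with
$t=\pm\sqrt7$. Write $v=x+iy$ and $\rho=|v|^2$. By \eqref{phi4}, the left side
minus the right side equals
\[
\rho(2+3x+\rho)-t\rho y+\tfrac14(x^2-y^2)-\tfrac32txy
=\big(\rho+\tfrac32x-\tfrac t2y\big)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
Sufficiency follows from Example \ref{ex4} and the proof of Theorem B.
Conversely, suppose that $z_1,\dots,z_k\in\DD$ are zeros of an optimal
approximant and that $a=|z_1\cdots z_k|\le\sqrt{7/8}$. Let $u$ and $B$ be as in
\eqref{two}, and write $u(0)=-\xi+i\eta$. Since $|1+u(0)|<1$,
\begin{equation}\label{xi}
\xi^2+\eta^2<2\xi,\qquad0<\xi<2 .
\end{equation}

The function $w=1-a\overline B$ satisfies
$|\arg w|\le\arcsin a\le\arctan\sqrt7$ on $\TT$. Since $u^2/B\in H^2$ and
$B(0)=a$, we have
\[
\int wu^2\,dm=0,\qquad\int\bar wu^2\,dm=(1-a^2)u(0)^2 .
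\]
Lemma \ref{square} and the first relation in \eqref{two} now give
$\re\big(u(0)^2\big)\le0$, that is, $|\eta|\ge\xi$.

Next apply Lemma \ref{square} with the constant $w=1+it$, $t=\pm\sqrt7$, and use
the second relation in \eqref{two}. This gives
\[
\xi+t\eta\ge\tfrac34(\xi^2-\eta^2)+\tfrac12t\xi\eta .
\]
Choosing the sign of $t$ opposite to that of $\eta$ and using \eqref{xi}, we
find
\[
\sqrt7\,|\eta|\Big(1-\frac\xi2\Big)\le\xi+\frac34(\eta^2-\xi^2)
<\frac52\xi-\frac32\xi^2<\frac52\,\xi\Big(1-\frac\xi2\Big).
\]
As $\sqrt7>5/2$, this contradicts $|\eta|\ge\xi$.
\end{proof}

\section{The size of the zero-free disk}\label{s-size}

The constant $\kappa_p$ is smaller than the true order of $r_p$ both as $p\to1$
and as $p\to\infty$. We recover the loss by estimating $\Phi(u)$ in the mean
rather than pointwise. In this section, $C$ denotes absolute constants.

\begin{proposition}\label{lower}
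If $z_1,\dots,z_k\in\DD$ are zeros of an optimal approximant in $H^p$, then
$|z_1\cdots z_k|\ge C^{-1}\sqrt{\log(2p)/p}$.
\end{proposition}

\begin{proof}
Let $a$ and $u$ be as in \eqref{two}, and put $\delta=|u(0)|$. Then
$0<\delta<2$, and \eqref{two} gives
\begin{equation}\label{delta}
\delta\le a\int|\Phi(u)|\,dm,\qquad\int\re\Phi(u)\,dm\le\delta .
\end{equation}
It is therefore enough to show that
$\int|\Phi(u)|\,dm\le C\delta\sqrt{p/\log2p}$.

\emph{Case 1: $1<p\le2$.} Let $\chi(v)=(1+|v|^2)^{p/2}-1$. We have
$|\Phi|\le C\chi$. Indeed, for $|v|\le1/2$, Lemma \ref{sector} gives
$|\Phi(v)|\le2|v|^2\le C\chi(v)$, while for $|v|\ge1/2$ we have
$|\Phi(v)|\le C|v|^p\le C\chi(v)$. Since $|1+v|^2\le2(1+|v|^2)$,
\[
\Delta\chi\le2p(1+|v|^2)^{p/2-1}\le3p^2|1+v|^{p-2}=3\Delta|1+v|^p .
\]
So $3|1+v|^p-\chi(v)$ is subharmonic on $\CC$. Compose it with $u$, and use the
sub-mean value inequality together with $|1+u(0)|\le\|1+u\|_p<1$. This yields
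\[
\int\chi(u)\,dm\le3\big(1-|1+u(0)|^p\big)+\chi(u(0))\le6\delta+\delta^2
\le8\delta ,
\]
as required.

\emph{Case 2: $p>2$.} On $\TT$ write $1+u=re^{it}$ and $X=\re u$. Let
$\Lambda(s)=\min(ps^2,|s|)$, and note that
\[
\Lambda(s+s')\le4\big(\Lambda(s)+\Lambda(s')\big),\qquad
\Lambda(s)\le p^{1/8}|s|^{9/8}.
\]
We have $|r^{p-1}-1|\ge|r-1|$ and $|r^{p-1}-1|\ge C^{-1}\min(1,p|r-1|)$. Also
$|u|^2=(r-1)^2+2r(1-\cos t)$ and $X=(r-1)-r(1-\cos t)$. Hence \eqref{polar}
gives
\[
|u|^2\le2\re\Phi(u),\qquad\Lambda(X)\le C\re\Phi(u).
\]
Split $X=X_1+X_2$, where $X_1=X$ on $\{|X|\le1/p\}$ and $X_1=0$ elsewhere. By
\eqref{delta},
\[
p\int X_1^2\,dm\le C\delta,\qquad
\int|X_2|^{9/8}dm\le\int(|X_2|+X_2^2)\,dm\le C\delta .
\]
Now $\im u=\widetilde X_1+\widetilde X_2+\im u(0)$, where the tilde denotes the
conjugate function. Conjugation is bounded on $L^2$ and, by M.~Riesz's theorem,
on $L^{9/8}$. Therefore
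\begin{equation}\label{orlicz}
\int\Lambda(|u|)\,dm
\le C\Big(\delta+p\|\widetilde X_1\|_2^2
+p^{1/8}\|\widetilde X_2\|_{9/8}^{9/8}\Big)\le Cp^{1/8}\delta .
\end{equation}

We estimate $\im\Phi(u)$ on two sets. Where $r\ge1+(\log p)/(4p)$, formula
\eqref{polar} gives
\[
\re\Phi(u)\ge(r^{p-1}-r)\Big(r-1+\frac{\sin^2t}2\Big)
\ge\sqrt{2(r-1)}\,|\im\Phi(u)|\ge\sqrt{\frac{\log p}{2p}}\,|\im\Phi(u)| .
\]
Elsewhere $r^p\le p^{1/4}$, so $|r^{p-2}-1|\le p^{1/4}\min(1,p|r-1|)$ and
\[
|\im\Phi(u)|=|r^{p-2}-1|\,|\im u|\le p^{1/4}\Lambda(|u|).
\]
Combining these estimates with \eqref{delta} and \eqref{orlicz}, we obtain
\[
\int|\Phi(u)|\,dm\le\Big(1+\sqrt{\frac{2p}{\log p}}+Cp^{3/8}\Big)\delta
\le C\delta\sqrt{\frac p{\log2p}} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem D]
For $|w|>1$, the polynomial $z-w$ is optimal for $f=1/(z-w)$, so $r_p\le1$.
Together with Theorem A, Theorem B, and Proposition \ref{closed}, this gives
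\[
\kappa_p\le r_p\le\cos\gamma_p(\phi),\qquad0<\phi<\pi/2 .
\]
In particular $1-r_p\le1-\kappa_p^2=(1-2/p)^2$. The function
$p\mapsto\gamma_p(\pi/4)$ has positive derivative on $[1,\infty)$, vanishes at
$p=2$, and tends to $\pi/4$ as $p\to\infty$. Hence
$|\gamma_p(\pi/4)|\ge C^{-1}|1-2/p|$, which gives the lower bound for $1-r_p$.

The lower bound for $r_p$ is contained in Proposition \ref{lower}. For the upper
bound we may assume that $p$ is large, and we take $\phi=\sqrt{8(\log p)/p}$.
The constant in front of the integral defining $L_p$ is at least $1$ for
$p\ge2$, and $\sec\theta\ge e^{\theta^2/2}$. So
\[
L_p(\phi)\ge\int_{\phi/2}^\phi e^{p\theta^2/2}d\theta\ge\frac{p\phi}2 ,
\]
and consequently
\[
r_p\le\frac\pi2-\gamma_p(\phi)=\phi+\arctan\frac1{L_p(\phi)}
\le\phi+\frac2{p\phi}\le2\phi .\qedhere
\]
\end{proof}

\begin{remark}
Three questions remain. We have not found the exact value of $r_p$ for
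$p\ne2,4$. We do not know whether Theorem A holds when $1<p<2$ and $\alpha<0$,
where the subharmonicity used in Step 3 is not available. Nor do we know whether
the exponent $\alpha/2$ in Theorem A is best possible as $k\to\infty$.
\end{remark}

\end{document}
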